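\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\ensuremath{ \{ \, #1 \mid #2 \, \} }}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\id}{\mathrm{id}}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\sloppy

\title{The factorial cost of transforming two-way deterministic finite automata to unambiguous finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the number of states in a one-way unambiguous finite automaton
needed to simulate an $n$-state two-way deterministic finite automaton
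is $2^{\Theta(n \log n)}$ in the worst case.
The best previous lower bound was of the order $9^n/n$,
and it is known to be the limit of the rank method.
For direction-determinate automata
(in which every state is entered from one side only),
the cost is determined up to an exponential factor:
for large $n$, it lies between $n^{n/2}/6^n$ and $(n+2)^{n/2+1}$,
already over a two-symbol alphabet.
Over three symbols, the same lower bound holds
for all nondeterministic automata of less than exponential ambiguity.
\end{abstract}

\section{Introduction}

Whenever two kinds of automata recognize the same languages,
one may ask how many states an automaton of one kind
needs to simulate an $n$-state automaton of the other kind.
One of the oldest instances of this question
concerns the elimination of two-way motion,
which has been studied since the work of Shepherdson~\cite{Shepherdson}.

For the two basic one-way models, the answer is known exactly.
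Kapoutsis~\cite{Kapoutsis,Kapoutsis_thesis} proved that,
for an $n$-state two-way deterministic finite automaton (2DFA),
the worst-case size of an equivalent one-way deterministic automaton (DFA)
is $n(n^n-(n-1)^n)+1$,
whereas for a nondeterministic automaton (NFA) it is $\binom{2n}{n+1}$.
The first function is $2^{\Theta(n \log n)}$, and the second is $2^{\Theta(n)}$.
Between these models lie the \emph{unambiguous finite automata} (UFA),
which may guess, but have at most one accepting computation on each string.
It has been an open problem where the cost of transforming 2DFA to UFA falls in this range.

The problem was first investigated by S.~Petrov and Okhotin~\cite{PetrovOkhotin},
who proved that $2^n \cdot n!$ states are sufficient
and $\Omega(5.828^n)$ states are necessary.
Their lower bound uses Schmidt's theorem~\cite{Schmidt},
by which a UFA has at least as many states
as the rank of the communication matrix of its language.
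Later, S.~Petrov, F.~Petrov and Okhotin~\cite{PetrovPetrovOkhotin}
determined the greatest possible rank for $n$-state 2DFA, which is $\Theta(9^n/n)$.
This improved the lower bound,
and also showed that the rank method can give nothing more.
For two-way \emph{nondeterministic} automata,
the rank is superexponential~\cite{PetrovOkhotin_2nfa},
but that result does not apply to 2DFA.

Some lower bounds exceeding the rank are known for related problems.
G\"o\"os et al.~\cite{GoosKieferYuan} obtained them
for the complement and the union of UFA.
Raz and Spieker~\cite{RazSpieker} proved that testing
whether a product of two permutations of $n$ points is a single cycle
takes $\Omega(n \log \log n)$ bits of nondeterministic communication,
and Zhang~\cite{Zhang} has recently improved this to $\Omega(n \log n)$.
The latter bounds do not carry over to 2DFA directly:
every language recognized by an $n$-state 2DFA
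has nondeterministic communication complexity $O(n)$,
so the argument has to use unambiguity.

Related to this paper is a construction
by Martynova and Okhotin~\cite{MartynovaOkhotin},
devised to obtain long shortest accepted strings.
It concerns \emph{direction-determinate} 2DFA,
in which each state is entered either only by moves to the right or only by moves to the left.
An NFA simulating such an automaton needs to know only the pair $(P,R)$ of sets of states
in which the current boundary is crossed in the two directions,
and so $\binom{n}{\lfloor n/2 \rfloor}$ states are enough,
see Geffert and Okhotin~\cite{GeffertOkhotin}.
Martynova and Okhotin realize every pair $(P,R)$
by a zigzag between two neighbouring symbols,
which visits the states of $P$ and $R$ in increasing order.
Here a similar zigzag is used with the two sets fixed and the order variable.
Its turning points lie apart,
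and the string between them permutes the states.
It turns out that an unambiguous automaton cannot afford to forget the order.

The first result of this paper is that
some direction-determinate 2DFA with $2k+1$ states
require a UFA with more than $k!/6^k$ states.
Hence, the cost of transforming 2DFA to UFA is $2^{\Theta(n \log n)}$,
and for direction-determinate automata it is $n^{n/2}$, up to a factor exponential in $n$.

The second result is that permitting a moderate amount of ambiguity does not help:
the same number of states is needed by every NFA
that is not exponentially ambiguous.

The proofs borrow several known ideas.
Passing to a group inside the transition monoid is a standard device
in the theory of unambiguous automata~\cite{BerstelPerrinReutenauer},
akin to Sipser's~\cite{Sipser} generic strings.
Refuting a symmetric nonnegative decomposition
by finding alternating groups in subgroups of small index
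is the approach of Yannakakis~\cite{Yannakakis} to symmetric linear programs.
These alternating groups are found by an argument of Bochert~\cite{Bochert},
and the reduction to a single strongly connected component in Section~\ref{section_ambiguity}
follows Leung~\cite{Leung}.
The main new element is a weight function on permutations,
based on the parity of the number of randomly marked cycles,
which detects that no small decomposition exists.

\section{Definitions}

\begin{definition}
A \emph{two-way deterministic finite automaton} (2DFA)
$A=(\Sigma, Q, q_0, \delta, F)$ consists of:
\begin{itemize}
\item
	an input alphabet $\Sigma$, to which the end-markers $\vdash$ and $\dashv$ do not belong;
\item
	a finite set of states $Q$, with an initial state $q_0$ and a subset of accepting states $F$;
\item
	a partial function
	$\delta \colon Q \times (\Sigma \cup \{{\vdash},{\dashv}\}) \to Q \times \{-1,+1\}$,
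	which gives the next state and the displacement of the head.
\end{itemize}
The computation on $w \in \Sigma^*$ takes place on the tape ${\vdash} w {\dashv}$,
and begins at $\vdash$ in the state $q_0$.
The string is accepted if the head ever reaches $\dashv$ in a state from $F$.
Otherwise, the computation either meets an undefined transition or goes on forever.
\end{definition}

\begin{definition}[\cite{KuncOkhotin}]
A 2DFA is \emph{direction-determinate}
if $Q$ is a disjoint union of two sets $Q^+$ and $Q^-$,
where all moves to the right lead to $Q^+$,
and all moves to the left lead to $Q^-$.
\end{definition}

One-way nondeterministic automata (NFA) may have several initial states.
A state is \emph{useful} if it occurs in some accepting computation.

\begin{definition}
An NFA is \emph{unambiguous} (UFA)
if no string has two accepting computations.
It is \emph{exponentially ambiguous}
if there are strings $x, y, z$,
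such that $x y^m z$ has at least $2^m$ accepting computations for every $m$.
\end{definition}

The known bounds for automata of the general form are as follows.

\begin{theorem}[\cite{PetrovOkhotin,PetrovPetrovOkhotin}]\label{known_theorem}
Every $n$-state 2DFA has an equivalent UFA with at most $2^n \cdot n!$ states.
For some $n$-state 2DFA, every equivalent UFA has at least
$(1+o(1)) \frac{3\sqrt{3}}{8\pi n} 9^n$ states.
\end{theorem}

For direction-determinate automata, a better upper bound
is obtained by using Shepherdson's tables~\cite{Shepherdson}
in the more favourable of the two directions.

\begin{proposition}\label{upper_bound}
Every $n$-state direction-determinate 2DFA
has an equivalent UFA with at most $(n+2)^{n/2+1}$ states.
\end{proposition}
\begin{proof}
Let $|Q^+|=k$ and $|Q^-|=\ell$.
The table of a prefix ${\vdash}u$ describes $\ell+1$ computations:
the one from the initial configuration,
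and those beginning at the last symbol of ${\vdash}u$ in the states from $Q^-$.
For each of them, it records the state from $Q^+$ in which the head first leaves the prefix,
or the fact that it never does.
There are at most $(k+1)^{\ell+1}$ such tables.
The table of a suffix $v{\dashv}$ describes the computations
beginning at its first symbol in the states from $Q^+$.
Each of them accepts before leaving the suffix,
or leaves it in a certain state from $Q^-$,
or does neither.
There are at most $(\ell+2)^k$ such tables.

The two tables determine whether $uv$ is accepted.
By the Myhill--Nerode theorem, the language has a DFA with at most $(k+1)^{\ell+1}$ states,
and its reversal has a DFA with at most $(\ell+2)^k$ states.
A DFA is unambiguous, and so is a reversed DFA.
It remains to note that $\min(k,\ell) \leqslant n/2$.
\end{proof}

The lower bounds use the following notation.
Let $S_k$ be the group of permutations of $[k]=\{1, \ldots, k\}$.
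The image of a point $i$ under $\pi$ is written as $i\pi$,
and products are read from left to right.
The number of cycles of $\pi$, including fixed points, is $\cyc(\pi)$.
The group of even permutations of a set $B$, with all other points fixed, is $\Alt(B)$.
A set is \emph{$\pi$-invariant} if it is a union of cycles of $\pi$.

For any $B \subseteq [k]$, the \emph{induced permutation} $\pi_B$
maps each $i \in B$ to the first element of $B$ among $i\pi, i\pi^2, \ldots$
Thus, $\cyc(\pi_B)$ is the number of cycles of $\pi$ that meet $B$.
For $z \notin B$, every permutation of $B$
is induced by exactly $|B|+1$ permutations of $B \cup \{z\}$:
the point $z$ either forms a new cycle,
or is inserted into an existing cycle after one of the $|B|$ old points.
This shall be called the \emph{insertion rule}.
In particular, if $\pi$ is uniformly distributed, then so is $\pi_B$.

One well-known property of finite semigroups is also needed.

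\begin{proposition}\label{idempotent}
Every non-empty finite semigroup $M$ contains an idempotent $e$,
such that $eMe$ is a group with the identity $e$.
\end{proposition}
\begin{proof}
Every element of $M$ has an idempotent power.
Choose an idempotent $e$ with the least $|eMe|$.
If $e' \in eMe$ is an idempotent, then $e'Me' \subseteq eMe$,
and so these sets are equal.
Then $e \in e'Me'$, and $e=e'e=e'$.
Therefore, every element of the monoid $eMe$ has a power equal to $e$.
\end{proof}

\section{Unambiguous simulation of direction-determinate automata}\label{section_ufa}

This section shows that the simple construction in Proposition~\ref{upper_bound}
cannot be improved by more than an exponential factor.

\begin{theorem}\label{ufa_theorem}
For every sufficiently large $k$,
there is a direction-determinate 2DFA with $2k+1$ states over the alphabet $\{a,b\}$,
such that every UFA recognizing the same language
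has more than $k!/6^k$ states.
\end{theorem}

The automaton goes back and forth between the end-markers,
carrying a number from $[k]$.
Each symbol permutes these numbers,
in one way when the head moves to the right,
and in another way when it moves to the left.
A round trip therefore applies a certain permutation,
and the automaton follows the cycle of this permutation that contains $1$,
looking for the number $2$.
The remaining cycles are never visited.
An NFA that guesses the sets of visited states
may include any of them in its guess,
and this is the source of ambiguity.

Let $c$ be the cycle $(1\ 2\ \ldots\ k)$ if $k$ is odd,
and $(2\ 3\ \ldots\ k)$ if $k$ is even.
In both cases, its order $m$ is odd,
and $c$ generates $S_k$ together with the transposition $(1\ 2)$.
Let $\Gamma=S_k \times S_k$, and define a homomorphism
$\gamma \colon \{a,b\}^* \to \Gamma$, written as $\gamma(w)=(\sigma_w,\tau_w)$, by
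\begin{equation*}
	\gamma(a)=\big(c, (1\ 2)\big), \qquad \gamma(b)=\big((1\ 2), c\big).
\end{equation*}
Since $\gamma(a^m)=(\id,(1\ 2))$ and $\gamma(a^{m+1})=(c,\id)$,
and symmetrically for $b$,
the homomorphism $\gamma$ is surjective.

The automaton $A_k$ has the states
$Q^+=\{0, 1, \ldots, k\}$ and $Q^-=\{1', \ldots, k'\}$,
with $q_0=1$ and $F=\{0\}$.
It begins by stepping off the left end-marker.
\begin{subequations}
\begin{align}
	\delta(1, {\vdash}) &= (1, +1)
\intertext{%
A round trip is made by the following transitions.
}
	\label{move_right}
	\delta(i, s) &= (i\sigma_s, +1)
		&& (i \in [k], \; s \in \{a,b\}) \\
	\delta(i, {\dashv}) &= (i', -1)
		&& (i \in [k]) \\
	\label{move_left}
	\delta(i', s) &= \big((i\tau_s^{-1})', -1\big)
		&& (i \in [k], \; s \in \{a,b\})
\intertext{%
Having returned with a number other than $1$ and $2$, the automaton begins another trip.
}
	\delta(i', {\vdash}) &= (i, +1)
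		&& (i \in \{3, \ldots, k\})
\intertext{%
With the number $2$, it proceeds to the right end-marker and accepts.
}
	\delta(2', {\vdash}) = \delta(0, s) &= (0, +1)
		&& (s \in \{a,b\})
\end{align}
\end{subequations}
No other transitions are defined.
Let $L_k$ be the language of $A_k$, and let
\begin{equation*}
	C=\set{\pi \in S_k}{1 \text{ and } 2 \text{ are in the same cycle of } \pi}.
\end{equation*}

\begin{lemma}\label{language_lemma}
A string $w$ is in $L_k$ if and only if $\sigma_w \tau_w^{-1} \in C$.
\end{lemma}
\begin{proof}
The transitions~\eqref{move_right} apply $\sigma_w$ to the number carried.
The transitions~\eqref{move_left} read $w$ backwards, and hence apply $\tau_w^{-1}$.
Thus, for $\pi=\sigma_w \tau_w^{-1}$,
the automaton returns to $\vdash$ with the numbers $1\pi, 1\pi^2, \ldots$
It accepts if $2$ occurs in this sequence before $1$,
and otherwise it stops in the state $1'$.
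\end{proof}

The lower bound is proved for a slightly more general object than a UFA,
which will be useful in the next section.

\begin{definition}
A \emph{nonnegative representation} of dimension $N$ for a language $L \subseteq \Sigma^*$
consists of a homomorphism $\mu$ from $\Sigma^*$
onto a finite monoid of nonnegative real $N \times N$ matrices,
a nonnegative row vector $\alpha$ and a nonnegative column vector $\beta$,
such that $\alpha\mu(w)\beta=1$ for $w \in L$,
and $\alpha\mu(w)\beta=0$ for $w \notin L$.
\end{definition}

A UFA with $N$ states, all of them useful, gives such a representation.
Here $\mu(w)_{p,q}$ is the number of paths from $p$ to $q$ labelled with $w$,
and $\alpha$ and $\beta$ are the characteristic vectors
of the sets of initial and accepting states.
Two paths from $p$ to $q$ with the same label
would extend to two accepting computations on one string.
Hence, all entries are $0$ or $1$, and the monoid is finite.

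The proof of the theorem proceeds in three steps.
First, a representation of small dimension
splits the characteristic function of $C$ into nonnegative summands,
each with a large group of symmetries.
Next, every such group is shown to contain alternating groups on large sets.
Finally, a weight function is defined,
which has a noticeable average on $C$,
but nearly cancels out on every summand with these symmetries.

\begin{lemma}\label{decomposition_lemma}
Let $L_k$ have a nonnegative representation of dimension $N$.
Then there are subgroups $H_1, \ldots, H_r$ of $\Gamma$, each of index at most $N$,
and nonnegative functions $f_1, \ldots, f_r$ on $S_k$,
such that $f_1+\ldots+f_r$ is the characteristic function of $C$, and
\begin{equation*}
	f_i(h_1 \pi h_2^{-1})=f_i(\pi)
	\qquad \text{for all } \pi \in S_k \text{ and } (h_1,h_2) \in H_i.
\end{equation*}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{idempotent} to the finite monoid
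$M=\set{(\gamma(w),\mu(w))}{w \in \{a,b\}^*}$.
The first component of the resulting idempotent $e$ is the identity of $\Gamma$;
let $E$ be its second component.
Then the projection of the group $G=eMe$ to $\Gamma$ is a surjective homomorphism.

Let $V=\set{vE}{v \geqslant 0}$ be the convex cone generated by the rows of $E$.
It lies in the nonnegative orthant, and therefore it is generated by its extreme rays.
Each extreme ray is spanned by a row of $E$,
and so their number $r$ is at most $N$.
For $(g,X) \in G$, the matrix $X$ is nonnegative and satisfies $X=EX=XE$,
so that $v \mapsto vX$ maps $V$ to $V$.
The matrix $E$ acts on $V$ identically.
Thus, the group $G$ acts on $V$ by linear bijections,
and hence it permutes the extreme rays.

Let $G_i$ be the stabilizer of the $i$-th ray, and let $H_i$ be its projection to $\Gamma$.
The index of $G_i$ in $G$ is at most $r$,
and so the index of $H_i$ in $\Gamma$ is at most $N$.
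An element of $G_i$ multiplies the vectors on the $i$-th ray by a positive number,
and this number is $1$, because the element has finite order.

Write $\alpha E=v_1+\ldots+v_r$, where $v_i$ is a vector on the $i$-th ray, possibly zero.
For $g \in \Gamma$, let $\varphi_i(g)$ be the average of the nonnegative numbers $v_i X \beta$
over all $X$ with $(g,X) \in G$.
Every such pair $(g,X)$ equals $(\gamma(w),\mu(w))$ for some string $w$, and
\begin{equation*}
	\sum_{i=1}^r v_i X \beta = \alpha E X \beta = \alpha \mu(w) \beta.
\end{equation*}
By Lemma~\ref{language_lemma}, the sum $\sum_i \varphi_i(\sigma,\tau)$
is $1$ if $\sigma\tau^{-1} \in C$, and $0$ otherwise.

Let $(h,X') \in G_i$.
Multiplication by $(h,X')$ on the left is a bijection
from the elements of $G$ with the first component $g$
to those with the first component $hg$,
and $v_i X' X \beta=v_i X \beta$.
Therefore, $\varphi_i(hg)=\varphi_i(g)$ for all $h \in H_i$.

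Finally, define
$f_i(\pi)=\frac{1}{k!}\sum_{\tau \in S_k} \varphi_i(\pi\tau,\tau)$.
These functions add up to the characteristic function of $C$.
For $(h_1,h_2) \in H_i$, substituting $h_2\tau$ for $\tau$ gives
\begin{equation*}
	f_i(h_1 \pi h_2^{-1})
	=\frac{1}{k!}\sum_{\tau \in S_k} \varphi_i(h_1\pi\tau, h_2\tau)
	=f_i(\pi).
	\qedhere
\end{equation*}
\end{proof}

Call a subgroup of $S_k$ \emph{wide}
if it is of the form $\Alt(B_1) \times \ldots \times \Alt(B_t)$,
where the sets $B_1, \ldots, B_t$, called its \emph{blocks}, are pairwise disjoint,
each has more than $\sqrt{k}$ elements,
and their total size is at least $\frac{k}{20 \ln k}$.

\begin{lemma}\label{group_lemma}
Let $k \geqslant 9$, and let $H$ be a subgroup of $\Gamma$ of index at most $k!/6^k$.
Then $H$ contains $K \times \{\id\}$ or $\{\id\} \times K$, for some wide subgroup $K$.
\end{lemma}
\begin{proof}
Regard $H$ as a group of permutations of $2k$ points, acting on two disjoint copies of $[k]$.
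Define a \emph{class} as a maximal set of points $B$
with $|B| \geqslant 3$ and $\Alt(B) \subseteq H$.
Alternating groups on two intersecting sets of size at least $3$
generate the alternating group on their union,
and hence the classes are pairwise disjoint.
Each class lies within one copy of $[k]$,
and the elements of $H$ map classes to classes.
Let $t \leqslant k$ be the number of classes,
let $\Omega$ be the set of points outside all classes,
and let $s=|\Omega|$.

Consider the subgroup $H'$ of those elements of $H$ that move only points of $\Omega$.
It contains no cycles of length $3$,
because the three points of such a cycle would lie in a class.
The size of $H'$ is bounded by Bochert's argument~\cite{Bochert},
see also~\cite[Sect.~3.3]{DixonMortimer}.
Call a set $\Delta \subseteq \Omega$ a \emph{base}
if only the identity of $H'$ fixes all its points,
and let $\Delta$ be a base of the least size.
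Suppose that $|\Delta|>s/2$.
Then $\Omega \setminus \Delta$ is not a base,
and so some non-identity $g \in H'$ moves only points of $\Delta$.
Let $z$ be a point moved by $g$.
The set $\Delta \setminus \{z\}$ is not a base either,
and so its points are fixed by some non-identity $h \in H'$, which has to move $z$.
Now $z$ is the only point moved by both $g$ and $h$,
and therefore their commutator is a cycle of length $3$, a contradiction.
Thus, $|\Delta| \leqslant s/2$.
An element of $H'$ is determined by its values on $\Delta$,
which gives $|H'| \leqslant (2k)^{s/2}$.

The elements of $H$ have at most $t! \prod_B |B|!$
different restrictions to the union of all classes. Hence,
\begin{equation*}
	|H| \leqslant (2k)^{s/2} \prod_B \big(k \cdot |B|!\big).
\end{equation*}
A class of size $m \leqslant \sqrt{k}$ contributes a factor
$k \cdot m! \leqslant 2k \cdot m^{m-2} \leqslant 2k^{m/2} \leqslant (2k)^{m/2}$.
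A class of size $m>\sqrt{k}$ contributes
$k \cdot m! \leqslant k^m \leqslant (2k)^{m/2} k^{m/2}$.

If the conclusion of the lemma fails,
then, in each copy of $[k]$, the classes of the second kind
contain fewer than $\frac{k}{20 \ln k}$ points.
Then
\begin{equation*}
	|H| \leqslant (2k)^k \cdot k^{\frac{k}{20 \ln k}} = \big(2e^{1/20} k\big)^k < (2.11 k)^k.
\end{equation*}
However, the assumption on the index gives
$|H| \geqslant 6^k k! \geqslant (6k/e)^k > (2.2k)^k$.
\end{proof}

The weight function is defined by marking a few points at random.
Let $\lambda=(\ln k)^3$, and assume from now on that $k \geqslant 100$, so that $\lambda<k$.
A random set of \emph{marked points} $Y \subseteq [k]$ always contains $1$ and $2$,
and contains each of the other points independently with probability $\lambda/k$.
Its expected size is at most $\lambda+2$.
The \emph{weight} of a permutation is the expectation
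\begin{equation*}
	\psi(\pi)=\mathbb{E}_Y \, (-1)^{\cyc(\pi_Y)},
\end{equation*}
where the exponent is the number of cycles of $\pi$ that contain marked points.

\begin{lemma}\label{weight_of_C_lemma}
$\displaystyle \sum_{\pi \in C} \psi(\pi) \leqslant -\frac{k!}{(\lambda+2)^2}$.
\end{lemma}
\begin{proof}
For $j \geqslant 2$, let $x_j$ be the sum of $(-1)^{\cyc(\rho)}$
over all $\rho \in S_j$ that have $1$ and $2$ in the same cycle.
Then $x_2=-1$.
By the insertion rule, $x_{j+1}=(j-1)x_j$,
because $j$ of the ways to add a point preserve the sign, and one way changes it.
Hence, $x_j=-(j-2)!$.

Fix a set $Y$ of size $j$.
A permutation $\pi$ is in $C$ if and only if $1$ and $2$ are in the same cycle of $\pi_Y$,
and each permutation of $Y$ is induced by exactly $k!/j!$ elements of $S_k$. Therefore,
\begin{equation*}
	\sum_{\pi \in C} (-1)^{\cyc(\pi_Y)}
	= \frac{k!}{j!} \, x_j
	= -\frac{k!}{j(j-1)}
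	\leqslant -\frac{k!}{|Y|^2}.
\end{equation*}
It remains to take the expectation over $Y$:
by convexity, $\mathbb{E}\, |Y|^{-2} \geqslant (\lambda+2)^{-2}$.
\end{proof}

On a coset of a wide subgroup, the total weight is much closer to zero.
The reason is that multiplying by a transposition changes the number of cycles by one.
A wide subgroup has no transpositions,
but it has products of two transpositions,
and one of the two can be hidden in the unmarked cycles, which are not counted.
Denote
\begin{equation*}
	\epsilon_1=\frac{8(\lambda+2)}{\sqrt{k}},
	\qquad
	\epsilon_2=\exp\Big(-\frac{(\ln k)^2}{80}\Big).
\end{equation*}

\begin{lemma}\label{weight_of_coset_lemma}
Let $K$ be a wide subgroup of $S_k$,
and let $D$ be a coset of the form $K\pi_0$ or $\pi_0 K$. Then
\begin{equation*}
	\Big|\sum_{\pi \in D} \psi(\pi)\Big|
	\leqslant
	\sum_{\pi \in D} \big(\epsilon_1+\epsilon_2 \cdot 3^{\cyc(\pi)}\big).
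\end{equation*}
\end{lemma}
\begin{proof}
Inverting a permutation changes neither its weight nor its number of cycles,
and so it is enough to consider $D=K\pi_0$.
Let $d \geqslant \frac{k}{20 \ln k}$ be the total size of the blocks of $K$.
Call a set $W \subseteq [k]$ \emph{good}
if the blocks $B$ with $|B \cap W| \geqslant 2$ have total size at least $d/2$.
Let $U(\pi,Y)$ be the union of all cycles of $\pi$ without marked points.
Write $\psi=\psi_{\mathrm{good}}+\psi_{\mathrm{bad}}$,
where $\psi_{\mathrm{good}}(\pi)$ is the contribution to the expectation
of those $Y$ for which $U(\pi,Y)$ is good.
The two parts are estimated separately.

\begin{claim*}
If $\pi$ is chosen uniformly from $D$, independently of $Y$,
then $U(\pi,Y)$ fails to be good with probability at most $\epsilon_1$.
\end{claim*}

Fix a block $B$, and let $m=|B|$.
Write $\pi=\kappa\pi'$, where $\kappa$ is uniformly distributed in $\Alt(B)$,
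and $\pi'$ is the product of the components from the other blocks and $\pi_0$.
Fix $Y$ and $\pi'$, so that only $\kappa$ remains random.
The permutations $\pi$ and $\pi'$ agree outside $B$.
Hence, $\pi_B=\kappa \cdot \pi'_B$,
and this permutation is uniformly distributed
either among all even or among all odd permutations of $B$.

For each $y \in Y$, take the first element of $B$ in the sequence $y, y\pi, y\pi^2, \ldots$,
if there is one, and let $J \subseteq B$ be the set of all these elements.
This set does not depend on $\kappa$,
and its size $j$ is at most $|Y|$.
A cycle of $\pi$ that meets $B$ contains a marked point if and only if it meets $J$.
Thus, $B \cap U(\pi,Y)$ is the union of the cycles of $\pi_B$ disjoint from $J$.

For a uniformly random permutation of $B$,
the insertion rule shows that this union is empty with probability
$\prod_{i=j+1}^m \frac{i-1}{i}=\frac{j}{m}$.
The union has exactly one element
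if some point of $B \setminus J$ is fixed, and all other cycles meet $J$;
this has probability $(m-j) \cdot \frac{1}{m} \cdot \frac{j}{m-1} \leqslant \frac{j}{m}$.
Conditioning on the parity at most doubles these probabilities.
Averaging over $Y$ and $\pi'$ gives
\begin{equation*}
	\Pr\big(|B \cap U(\pi,Y)| \leqslant 1\big)
	\leqslant \frac{4(\lambda+2)}{\sqrt{k}} = \frac{\epsilon_1}{2}.
\end{equation*}
Consequently, the blocks with at most one point in $U(\pi,Y)$
have expected total size at most $\epsilon_1 d/2$.
If $U(\pi,Y)$ is not good, then their total size exceeds $d/2$,
and the claim follows by Markov's inequality.
It implies that
\begin{equation}\label{bad_part}
	\Big|\sum_{\pi \in D} \psi_{\mathrm{bad}}(\pi)\Big| \leqslant \epsilon_1 |D|.
\end{equation}

For the good part, denote by $\nu(S)$ the probability that a set $S$ has no marked points.
The function $\nu$ is multiplicative on disjoint sets,
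and $\nu(S) \leqslant \exp(-\lambda|S|/k)$.
Fix $\pi$ and a $\pi$-invariant set $W$.
The equality $U(\pi,Y)=W$ means that $W$ has no marked points,
whereas every cycle $Z$ outside $W$ has some.
Each of the latter cycles changes the sign,
and so this event contributes to $\psi(\pi)$ the amount
\begin{equation*}
	\nu(W) \prod_{Z} \big(\nu(Z)-1\big)
	=
	\sum_{T} (-1)^{\cyc(\pi_T)} \, \nu([k] \setminus T).
\end{equation*}
The sum is over all $\pi$-invariant sets $T$ disjoint from $W$, including the empty set:
in the expansion of the product, $T$ is the union of the cycles for which the term $-1$ is chosen.

For disjoint sets $W$ and $T$,
let $D_{W,T}$ consist of those $\pi \in D$ for which both sets are $\pi$-invariant.
Changing the order of summation yields
\begin{equation}\label{expansion}
	\sum_{\pi \in D} \psi_{\mathrm{good}}(\pi)
	=
	\sum_{\substack{W \text{ good} \\ T \cap W=\emptyset}}
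		\nu([k] \setminus T) \sum_{\pi \in D_{W,T}} (-1)^{\cyc(\pi_T)}.
\end{equation}
Suppose that some block contains two points $w_1, w_2 \in W$ and two points $t_1, t_2 \in T$.
Then $\kappa=(w_1\ w_2)(t_1\ t_2)$ belongs to $K$, and it maps each of the sets $W$ and $T$ to itself.
Hence, $\pi \mapsto \kappa\pi$ is a bijection of $D_{W,T}$.
It multiplies $\pi_T$ by a transposition, and so changes the parity of $\cyc(\pi_T)$.
The inner sum in~\eqref{expansion} is therefore zero.

In each of the remaining terms,
every block $B$ with $|B \cap W| \geqslant 2$ has at most one point in $T$,
and so has at least half of its points outside $T$.
As $W$ is good, at least $d/4$ points are outside $T$, and
\begin{equation*}
	\nu([k] \setminus T) \leqslant \exp\Big(-\frac{\lambda d}{4k}\Big) \leqslant \epsilon_2.
\end{equation*}
A permutation $\pi$ has exactly $3^{\cyc(\pi)}$ ordered pairs of disjoint invariant sets.
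Thus, the absolute value of~\eqref{expansion} is at most $\epsilon_2 \sum_{\pi \in D} 3^{\cyc(\pi)}$.
Together with~\eqref{bad_part}, this proves the lemma.
\end{proof}

The two estimates are incompatible with a representation of small dimension.

\begin{lemma}\label{dimension_lemma}
For every sufficiently large $k$,
each nonnegative representation of $L_k$ has dimension greater than $k!/6^k$.
\end{lemma}
\begin{proof}
Suppose that there is a representation of dimension at most $k!/6^k$,
and let $f_1, \ldots, f_r$ be the functions given by Lemma~\ref{decomposition_lemma}.
By Lemma~\ref{group_lemma}, for every $i$ there is a wide subgroup $K_i$,
such that $f_i$ is constant on each coset $K_i\pi_0$,
or constant on each coset $\pi_0 K_i$.
Multiply the inequality in Lemma~\ref{weight_of_coset_lemma} for each of these cosets
by the value of $f_i$ on it, which is nonnegative, and add up the results:
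\begin{equation*}
	\Big|\sum_{\pi \in S_k} f_i(\pi)\psi(\pi)\Big|
	\leqslant
	\sum_{\pi \in S_k} f_i(\pi) \big(\epsilon_1+\epsilon_2 \cdot 3^{\cyc(\pi)}\big).
\end{equation*}
The functions $f_i$ add up to the characteristic function of $C$.
Also, by the insertion rule,
$\sum_{\pi \in S_k} 3^{\cyc(\pi)}=3 \cdot 4 \cdots (k+2)$.
Summing over $i$, dividing by $k!$ and using Lemma~\ref{weight_of_C_lemma}, one obtains
\begin{equation*}
	\frac{1}{(\lambda+2)^2}
	\leqslant
	\frac{1}{k!}\Big|\sum_{\pi \in C} \psi(\pi)\Big|
	\leqslant
	\epsilon_1+\epsilon_2 \cdot \frac{(k+1)(k+2)}{2}.
\end{equation*}
The left-hand side is of the order $(\ln k)^{-6}$.
Since $\epsilon_2$ decreases faster than any power of $k$,
the right-hand side is $O\big((\ln k)^3/\sqrt{k}\big)$.
For large $k$, this is a contradiction.
\end{proof}

Every UFA for $L_k$, restricted to its useful states, gives a nonnegative representation,
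and so Theorem~\ref{ufa_theorem} is proved.

\begin{corollary}\label{main_corollary}
For all sufficiently large $n$,
the worst-case number of states in a UFA
simulating an $n$-state direction-determinate 2DFA
is at least $n^{n/2}/6^n$ and at most $(n+2)^{n/2+1}$.
For 2DFA of the general form, this number is $2^{\Theta(n \log n)}$.
\end{corollary}
\begin{proof}
Take $A_k$ with $k=\lfloor\frac{n-1}{2}\rfloor$, and add an unused state if $n$ is even.
Since $12e<33$, for large $n$,
\begin{equation*}
	\frac{k!}{6^k}
	\geqslant \Big(\frac{k}{6e}\Big)^k
	\geqslant \Big(\frac{n}{33}\Big)^{n/2-1}
	\geqslant \Big(\frac{n}{36}\Big)^{n/2}.
\end{equation*}
The upper bounds are given in Proposition~\ref{upper_bound} and in Theorem~\ref{known_theorem}.
\end{proof}

\section{The same bound for automata of subexponential ambiguity}\label{section_ambiguity}

One might hope to save states by allowing a bounded number of accepting computations,
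or a number polynomial in the length of the input.
The result of this section is that the lower bound stays in force
until the ambiguity becomes exponential.

\begin{theorem}\label{ambiguity_theorem}
For every sufficiently large $k$,
there is a direction-determinate 2DFA with $2k+1$ states over the alphabet $\{a,b,\#\}$,
such that every NFA with at most $k!/6^k$ states recognizing the same language
is exponentially ambiguous.
\end{theorem}
\begin{proof}
As in the construction of Martynova and Okhotin~\cite{MartynovaOkhotin},
the automaton completes one zigzag after another, never returning to an earlier one.
It is obtained from $A_k$ by adding transitions by the separator $\#$.
The state shows from which side the separator is approached,
and so it can serve as both end-markers.
\begin{align*}
	\delta(i, \#) &= \delta(i, {\dashv})
		&& (i \in [k]) \\
	\delta(i', \#) &= \delta(i', {\vdash})
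		&& (i \in \{2, \ldots, k\})
\intertext{%
Once a substring has been accepted, the automaton starts afresh on the next one.
}
	\delta(0, \#) &= (1, +1)
\end{align*}
This automaton is direction-determinate, and it recognizes the language $(L_k\#)^* L_k$.
In view of Lemma~\ref{dimension_lemma}, the theorem follows from the next statement.

\begin{claim*}
If $(L_k\#)^* L_k$ is recognized by an $N$-state NFA that is not exponentially ambiguous,
then $L_k$ has a nonnegative representation of dimension at most $N$.
\end{claim*}

It can be assumed that all states of the NFA are useful.
For a strongly connected component $Z$ of its transition graph,
let $\mu_Z(w)$ be the matrix indexed by $Z$,
in which the entry $(p,q)$ is the number of paths from $p$ to $q$ labelled with $w$.
These paths cannot leave $Z$, and hence $\mu_Z$ is a homomorphism.
If some entry were at least $2$,
then, appending a path from $q$ to $p$,
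one would obtain two different loops at $p$ with the same label,
and the NFA would be exponentially ambiguous.
Thus, all entries are $0$ or $1$, and $\mu_Z$ takes finitely many values.

Let $R=(L_k\#)^+$.
There is a component $Z$, such that $\mu_Z(u) \neq 0$ for all $u \in R$.
Indeed, otherwise choose for each component $Z$ a string $u_Z \in R$ with $\mu_Z(u_Z)=0$,
and let $u$ be the concatenation of all these strings.
No path labelled with $u$ stays within one component.
Then, for $w \in L_k$, an accepting computation on $u^N w$
passes from one component to another at least $N$ times.
This is impossible, because there are at most $N$ components, and none of them is entered twice.

Fix such a component, and let $\mu=\mu_Z$.
The set $M=\mu(R)$ is a finite semigroup that does not contain the zero matrix.
By Proposition~\ref{idempotent}, there is a string $u \in R$,
such that $E=\mu(u)$ is an idempotent and $G=EME$ is a group.
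Let $\mathbf{1}$ be the column of ones, and define
\begin{equation*}
	\alpha=\sum_{X \in G} \mathbf{1}^{\mathsf{T}} X,
	\qquad
	\beta=\frac{1}{\alpha\mathbf{1}} \, \mu(\#) E \mathbf{1}.
\end{equation*}
The number $\alpha\mathbf{1}$ is positive, because $E \neq 0$.
Both vectors are nonnegative, and $\alpha X=\alpha$ for all $X \in G$.
In particular, $\alpha=\alpha E$, and so, for every $w \in \{a,b\}^*$,
\begin{equation*}
	\alpha\mu(w)\beta
	=\frac{\alpha \big(E \mu(w\#) E\big) \mathbf{1}}{\alpha\mathbf{1}}.
\end{equation*}
If $w \in L_k$, then $E\mu(w\#)E \in G$, and this value is $1$.
If $w \notin L_k$, then the string $uw\#$ ends with $\#w\#$,
which does not occur in any accepted string.
As all states are useful, no path is labelled with $uw\#$.
Then $E\mu(w\#)=0$, and the value is $0$.
Therefore, $\alpha$, $\beta$ and the restriction of $\mu$ to $\{a,b\}^*$
form a nonnegative representation of $L_k$ of dimension $|Z| \leqslant N$.
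\end{proof}

\section{Conclusion}

The cost of transforming 2DFA to UFA has been shown to be $2^{\Theta(n \log n)}$,
like the cost of transforming them to DFA.
For direction-determinate automata, it is now known up to an exponential factor.
The bounds are collected in Table~\ref{tab:bounds}.
By Theorem~\ref{ambiguity_theorem}, its last two rows
also apply to finitely ambiguous and to polynomially ambiguous automata.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
& direction-determinate 2DFA & arbitrary 2DFA \\
\hline
NFA, exact value
	& $\binom{n}{\lfloor n/2 \rfloor}$ \cite{GeffertOkhotin}
	& $\binom{2n}{n+1}$ \cite{Kapoutsis} \\
\hline
UFA, limit of the rank method
	& $2^{O(n)}$
	& $\Theta(9^n/n)$ \cite{PetrovPetrovOkhotin} \\
\hline
UFA, new lower bound
	& $n^{n/2}/6^n$
	& $n^{n/2}/6^n$ \\
\hline
UFA, upper bound
	& $(n+2)^{n/2+1}$
	& $2^n \cdot n!$ \cite{PetrovOkhotin} \\
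\hline
\end{tabular}
\end{center}
\caption{The size of one-way automata simulating $n$-state 2DFA, for large $n$.}
\label{tab:bounds}
\end{table}

The new lower bound is asymptotic, and for small $n$ the rank still gives more.
Also, for 2DFA of the general form, the constant in the exponent has not been determined:
the cost lies between $n^{(1/2-o(1))n}$ and $n^{(1+o(1))n}$.
An automaton that does not remember the direction
can use all $n$ states in both directions in a zigzag between two neighbouring symbols.
However, this leaves no room between the turning points for a string of permutations,
on which Lemma~\ref{decomposition_lemma} depends.
A natural way to close the gap would be to prove, without any symmetry at hand,
that the set $\set{(\sigma,\tau)}{\sigma\tau^{-1} \in C}$
cannot be partitioned into fewer than $k^{(1-o(1))k}$ combinatorial rectangles.
Whether this is true is left open.

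\end{document}
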